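\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\La{{\mathcal L}}
\newcommand\IN{{\mathbb N}}
\newcommand\IZ{{\mathbb Z}}
\newcommand\IQ{{\mathbb Q}}
\newcommand\IR{{\mathbb R}}
\newcommand\IC{{\mathbb C}}
\newcommand\ecl{\operatorname{ecl}}
\newcommand\dcl{\operatorname{dcl}}
\newcommand\td{\operatorname{td}}
\newcommand\IFT{(\mathrm{IFT})}
\newcommand\LFF{(\mathrm{LFF})}
\newcommand\GE{(\mathrm{G})_E}
\newcommand\ep{\varepsilon}

\title{Generic derivations on exponential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C60, 03C10, 12L12, 12H05}
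\keywords{exponential field, differential field, model completion}

\begin{document}
\begin{abstract}
Let $T$ be a model-complete theory of partial exponential fields, with arbitrary further structure. We show that the theory of models of $T$ with an $E$-derivation has a model companion if and only if having full exponential dimension is a definable condition. There is then a model completion for any finite number of commuting $E$-derivations. For topological exponential fields, this removes the hypothesis on flat functions from a theorem of Point and Regnault, and we also obtain relative quantifier elimination and the open core property. A real closed exponential subfield of $\IR$ shows that their other hypothesis, the implicit function theorem, cannot be removed as well.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a model-complete $\La$-theory of fields of characteristic $0$ with a possibly partial exponential $E$. Expand its models by an $E$-derivation, that is, a derivation such that $\delta E(x)=E(x)\delta x$. When do the existentially closed expansions form an elementary class, and what are their axioms?

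F.~Point and N.~Regnault \cite{PR} raised this question for topological fields. They obtain a model companion for one derivation when the models of $T$ carry a definable $V$-topology and satisfy both an implicit function theorem $\IFT_e$ and the lack of flat functions property $\LFF$. We give a necessary and sufficient condition, valid for every $T$ and for any number of commuting derivations.

Let $T_\Delta$ be the theory of models of $T$ with commuting $E$-derivations $\Delta=(\delta_1,\dots,\delta_m)$. Call a definable set $X\subseteq K^n$ \emph{large} if, in some elementary extension, it has a point which is independent over $K$ for the exponential algebraic closure $\ecl$. Say that $T$ \emph{defines largeness} if in each definable family the large members are picked out by a formula.

\medskip
\noindent{\bf Theorem A} (later Theorem \ref{main}). {\em The following are equivalent:
\begin{enumerate}
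\item $T$ defines largeness;
\item $T_\Delta$ has a model companion for some $m\geq1$;
\item $T_\Delta$ has a model completion for every $m\geq 1$.
\end{enumerate}
The model completion is then axiomatized by an explicit scheme $\GE$.}
\medskip

We also determine when this model completion eliminates quantifiers relative to $T$ (Theorem \ref{qe}).

For topological fields, we only need a weak consequence $\IFT$ of $\IFT_e$ (Definition \ref{ift}). Call $T$ \emph{non-degenerate} if every model is a large subset of itself. This costs nothing in comparison with \cite{PR}, whose conclusion implies it. Moreover, the models of a degenerate complete theory have no non-zero $E$-derivation, so that $T_\Delta$ is then its own model completion (see Lemma \ref{nonzero} and Remark \ref{degenerate}).

\medskip
\noindent{\bf Theorem B} (later Theorem \ref{top}). {\em Let $T$ be a non-degenerate model-complete theory of topological exponential fields satisfying $\IFT$. Then $T_\Delta$ has a model completion for every $m$. In its models, every definable open set is $\La$-definable. If the relations of $\La$ are described without parameters, it eliminates quantifiers relative to $T$.}
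\medskip

Neither $\LFF$ nor a $V$-topology is assumed. For $m=1$ the axioms just say that an $\La$-definable subset of $K^n\times K^n$ whose first projection has non-empty interior contains a point $(a,\delta a)$. The conclusions hold for the real and $p$-adic exponential fields of \cite{PR}. One might hope to dispense with $\IFT$ too, but this is impossible.

\medskip
\noindent{\bf Theorem C} (later Theorem \ref{counter}). {\em There is a real closed subfield $K$ of $\IR$, closed under $\exp$, and an expansion of $(K,<,\exp)$ by clopen relations, whose theory $T$ is model-complete while $T_\Delta$ has no model companion for any $m\geq 1$.}
\medskip

The main tool is Ax's theorem \cite{Ax}. It implies that, over an $\ecl$-closed subfield, an exponential point lies on a transversal intersection of its algebraic locus with the graph of $E$, once the linear relations have been removed. This replaces the desingularization argument for which $\LFF$ was needed. J.~Kirby uses Ax's theorem in a similar way in \cite{K2}. For commuting derivations we adapt D.~Pierce's prolongation argument \cite{P} from algebraic closure to $\ecl$.

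Besides \cite{PR}, the closest results are the following. A.~Fornasiero and E.~Kaplan \cite{FK} obtain a model completion, with the open core property, for o-minimal fields with commuting derivations compatible with all $\emptyset$-definable $C^1$-functions. P.~Cubides Kovacsics and Point \cite{CKP} prove the open core property for a class of topological fields without exponential. Fornasiero and G.~Terzo \cite{FT1} obtain a model completion for algebraically bounded fields. The recent paper \cite{FKM} lists the o-minimal and the algebraically bounded fields as the two settings in which a model completion for tuples of derivations is known. In both, the derivative of an element that is model-theoretically algebraic over a set is determined by the derivatives on that set. Theorem A needs no such assumption.

When the domain of $E$ is $\{0\}$, Theorem A says that a theory of fields with extra structure admits generic derivations if and only if Zariski density in $K^n$ is definable in families, for all $n$. Our proof of necessity follows the idea by which Fornasiero and Terzo \cite{FT2} show that exponential fields have no generic derivation if no compatibility with $E$ is imposed.

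Section 2 collects what we need on $E$-derivations. Section 3 studies large sets, first in general and then in topological fields. Theorems A and B are proved in section 4 and applied to real and $p$-adic exponentiation in section 5. Section 6 contains the construction for Theorem C.

\section{$E$-derivations}

\subsection{Preliminaries}
All fields have characteristic $0$. A \emph{partial $E$-field} is a field $K$ with an additive subgroup $A$ and a homomorphism $E\colon A\to K^\times$. Fix $\kappa\in\IQ^\times$. An \emph{$E$-derivation} is a derivation $D$ of $K$ such that
\[DE(x)=\kappa E(x)Dx\qquad(x\in A).\]
In \cite{PR}, $\kappa=1$; for $E(x)=\exp(px)$ the choice $\kappa=p$ is also natural. The $E$-derivations form a $K$-vector space closed under the bracket $[D,D']$.

We view derivations as linear forms on the space of differentials $\Omega_{K/\IQ}$. The $E$-derivations are those which kill the forms
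\[\omega_x:=\frac{dE(x)}{E(x)}-\kappa\,dx\qquad(x\in A).\]
Note that $x\mapsto\omega_x$ is additive.

\begin{definition}
For $B\subseteq K$, let $\ecl(B)=\ecl^K(B)$ be the set of elements killed by every $E$-derivation which vanishes on $B$.
\end{definition}

Equivalently, $b\in\ecl(B)$ if $db$ lies in the span of $dB$ and the $\omega_x$. So $\ecl$ is a pregeometry. Unless qualified, the words \emph{closed}, \emph{independent} and \emph{basis} and the symbol $\dim$ refer to it. A closed set $C$ is a relatively algebraically closed subfield with $E(A\cap C)\subseteq C$.

Two consequences of the definition will be used constantly. Two $E$-derivations which agree on $B$ agree on $\ecl(B)$. An $E$-derivation can be given arbitrary new values on a set independent over $B$, without being changed on $B$.

\begin{lemma}\label{quasi}
If $b\in\ecl(B)$ and $D$ is an $E$-derivation, then $Db\in\ecl(B\cup DB)$.
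\end{lemma}
\begin{proof}
Let $D'$ be an $E$-derivation vanishing on $B\cup DB$. Both $D'$ and $[D',D]$ vanish on $B$, hence at $b$. So $D'Db=0$.
\end{proof}

\begin{fact}[{\cite[Theorem 3]{Ax}}]\label{ax}
Let $\mathcal D$ be a set of derivations of a field $K$, with field of common constants $C$. Let $x_i\in K$ and $y_i\in K^\times$, $1\le i\le n$, satisfy $Dy_i=y_iDx_i$ for all $D\in\mathcal D$. If the $x_i$ are $\IQ$-linearly independent modulo $C$, then
\[\td(C(x,y)/C)\geq n+\operatorname{rank}(Dx_i)_{D,i}.\]
\end{fact}

\begin{lemma}\label{forms}
Let $C$ be a subfield of $K$ and let $x\in A^n$ be $\IQ$-linearly independent modulo $C$.
\begin{enumerate}
\item If $C$ is the field of common constants of a set of derivations killing $\omega_{x_1},\dots,\omega_{x_n}$, then these forms are linearly independent in $\Omega_{K/C}$.
\item If $C$ is closed and the tuple $a$ is independent over $C$, then the $\omega_{x_i}$ and the $da_j$ together are linearly independent in $\Omega_{K/C}$. In particular
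\begin{equation}\label{schanuel}
\td(C(x,E(x))/C)\geq n+\dim(x/C).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\mathcal D$ consist of all derivations over $C$ killing the $\omega_{x_i}$. Its field of constants is $C$. The $dx_i$ and $\omega_{x_i}$ span a subspace of $\Omega_{K/C}$ of dimension $t=\td(C(x,E(x))/C)$. If the $\omega_{x_i}$ span a space of dimension $s$, then $(Dx_i)_{D,i}$ has rank $t-s$. Fact \ref{ax}, applied to $\kappa x$ and $E(x)$, gives $s\geq n$.

(2) Given a linear relation, apply to it $E$-derivations over $C$ dual to $a$. The coefficients of the $da_j$ vanish, and (1) applies. For \eqref{schanuel}, take for $a$ a basis of $x$ over $C$.
\end{proof}

\subsection{Khovanskii systems}
By an \emph{$E$-polynomial} in $u=(u_1,\dots,u_N)$ with parameters $y$ we mean an expression $P(y,u,E(u_{i_1}),\dots,E(u_{i_k}))$, where $P$ is a polynomial over $\IZ$. It is defined where $u_{i_1},\dots,u_{i_k}\in A$. Its partial derivatives are computed formally, by the rule $E'=\kappa E$. A \emph{Khovanskii system} is a condition
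\[f_1(u;y)=\dots=f_N(u;y)=0\ \wedge\ \det\partial_uf(u;y)\neq0,\]
where the $f_i$ are $E$-polynomials. If $u$ is a solution with parameters $e$, then for every $E$-derivation $D$,
\begin{equation}\label{cramer}
Du=-\partial_uf(u;e)^{-1}\,\partial_yf(u;e)\,De.
\end{equation}

The next result is due to Kirby \cite{K}. He takes $A$ to be a $\IQ$-vector space, so we include a proof.

\begin{proposition}\label{kirby}
An element $b$ lies in $\ecl(B)$ if and only if it is a coordinate of a solution of a Khovanskii system with parameters from $B$.
\end{proposition}
\begin{proof}
One direction is \eqref{cramer}. Let $b\in\ecl(B)$ and $F=\IQ(B)$. Choose a finitely generated group $A_0\subseteq A$, of least rank $n$, such that $db$ lies in the span of $\{\omega_x:x\in A_0\}$ in $\Omega_{K/F}$. Let $C_0$ be the field of common constants of the derivations over $F$ which kill these forms. Then $b\in C_0$.

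As $A_0/(A_0\cap C_0)$ is torsion-free, $A_0$ has a $\IZ$-basis $x=(x_1,\dots,x_n)$ such that $x_1,\dots,x_l\in C_0$ and $x_{l+1},\dots,x_n$ are linearly independent modulo $C_0$. For $i\le l$ we also have $E(x_i)\in C_0$. Write $db=\sum c_i\omega_{x_i}$. In $\Omega_{K/C_0}$ this becomes $0=\sum_{i>l}c_i\omega_{x_i}$. By Lemma \ref{forms}(1), $c_i=0$ for $i>l$, and so $l=n$ by minimality. Thus $b$, $x$ and $E(x)$ lie in $C_0$.

Put $u=(x,b)$, and consider the $E$-polynomials given by the polynomial relations of $(u,E(x))$ over $\IZ[B]$. Let $v\in K^{n+1}$ be orthogonal to all their gradients at $u$. Then there is a derivation $D$ of $K$ over $F$ with $Du=v$ and $DE(x_i)=\kappa E(x_i)v_i$. It vanishes on $C_0$, so $v=0$. Hence $n+1$ of these gradients are linearly independent.
\end{proof}

\begin{corollary}\label{diffalg}
\begin{enumerate}
\item Let $D$ be an $E$-derivation. Every element of $\ecl(B)$ is differentially algebraic over the differential field generated by $B$.
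\item The operator $\ecl$ does not depend on $\kappa$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Adjoin to that differential field a solution of a Khovanskii system over $B$, together with the exponentials occurring in the system. By \eqref{cramer}, this finitely generated extension is closed under $D$.

(2) Let $C$ be closed for a constant $\kappa'$, and let $b\in\ecl(C)$ for $\kappa$. Take $x$ as in the last proof, with $B=C$. In $\Omega_{K/C}$ we have $\omega_c=0$ for $c\in A\cap C$, so by minimality $x$ is linearly independent modulo $C$. The forms $db$, $dx_i$, $dE(x_i)$ lie in the span of the $\omega_{x_i}$, so $\td(C(b,x,E(x))/C)\le n$. Now \eqref{schanuel} for $\kappa'$ forces $n=0$. Then $b$ is algebraic over $C$, so $b\in C$.
\end{proof}

\subsection{Elementary extensions}\label{elem}
From now on, $T$ is a model-complete $\La$-theory whose models are partial $E$-fields, with $A$ and $E$ given by fixed $\La$-formulas. The language may contain further symbols, and $T$ need not be complete. By Morleyization, this covers any theory of partial $E$-fields. Unless stated otherwise, \emph{definable} means $\La$-definable with parameters.

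\begin{definition}
A \emph{dependence formula} is an $\La$-formula $\gamma(y;z;w)$, with $|z|=1$ and $|w|=|y|$, such that in every model of $T$, $\gamma(e;b;w)$ implies $Db=w\cdot De$ for all $E$-derivations $D$.
\end{definition}

\begin{lemma}\label{ext}
Let $K\preceq M$ be models of $T$ and let $B\subseteq K$.
\begin{enumerate}
\item We have $b\in\ecl^K(B)$ if and only if $K\models\exists w\,\gamma(e;b;w)$ for some dependence formula $\gamma$ and some tuple $e$ from $B$. Hence $\ecl^K(B)=K\cap\ecl^M(B)$.
\item Every $E$-derivation of $K$ extends to $M$, with arbitrarily prescribed values on a set independent over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Proposition \ref{kirby} and \eqref{cramer}. For (2), let $(K^*,D^*)$ be an $|M|^+$-saturated elementary extension of $(K,D)$. Embed $M$ in $K^*$ over $K$, and choose an $M$-linear projection $\rho\colon K^*\to M$. Then $\rho\circ D^*|_M$ is an $E$-derivation of $M$ extending $D$. It can now be changed on the independent set.
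\end{proof}

\begin{remark}\label{used}
Apart from the proof of Proposition \ref{open}, sections 3 and 4 use only the following properties of $E$-derivations, together with their consequences Lemmas \ref{quasi} and \ref{ext}(2). They are the derivations satisfying a family of $\emptyset$-definable linear conditions, they are closed under brackets, and Corollary \ref{diffalg}(1) and Lemma \ref{ext}(1) hold.
\end{remark}

\section{Large sets and topological exponential fields}

\subsection{Large sets}
\begin{definition}
Let $K\models T$. A definable set $X\subseteq K^n$ is \emph{large} if, for some $M\succeq K$, the set $X(M)$ contains a tuple independent over $K$. Otherwise it is \emph{small}. For $n=0$, large means non-empty.

The theory $T$ \emph{defines largeness} if for each $\La$-formula $\varphi(x,y)$ there is an $\La$-formula which, in every model $K$, holds of $c$ exactly when $\varphi(K,c)$ is large. It is \emph{non-degenerate} if every model $K$ is a large subset of itself.
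\end{definition}

Let $x_{\hat\jmath}$ be the tuple $x$ with $x_j$ omitted. By Lemma \ref{ext}(1) and compactness, $\varphi(K,c)$ is small if and only if $c$ satisfies one of the formulas
\begin{equation}\label{small}
\exists e\,\forall x\,\Big(\varphi(x,y)\to\bigvee_{(\gamma,j)\in\Gamma}\exists w\,\gamma(e,x_{\hat\jmath};x_j;w)\Big),
\end{equation}
where $\Gamma$ is a finite set of pairs consisting of a dependence formula and an index. So largeness depends only on the type of the parameters. If $T$ defines largeness then, by compactness, finitely many formulas \eqref{small} suffice for each $\varphi$.

Choosing points in successive extensions shows that a product of large sets is large. For $X\subseteq K$ put
\[Q(X)=\{(x_1-x_2)/(x_3-x_4): x_i\in X,\ x_3\neq x_4\}.\]
If $K$ is large and $Q(X)=K$, then $X$ is large, because closed sets are fields.

\begin{lemma}\label{nonzero}
Let $D\neq0$ be an $E$-derivation of $K\models T$. Then $K$ is large, and so is every definable $X\subseteq K^n$ with $D(X)=K^n$.
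\end{lemma}
\begin{proof}
No non-zero differential polynomial vanishes identically on a field of characteristic $0$ with a non-zero derivation \cite[Chapter II, \S6]{Ko}. So some elementary extension $(M,D)$ contains an $n$-tuple $b$ which is differentially algebraically independent over $K$. Such tuples are independent over $K$, by Corollary \ref{diffalg}(1). If $D(X)=K^n$, then $b=Da$ with $a\in X(M)$, and $a$ is differentially algebraically independent over $K$ as well.
\end{proof}

\begin{definition}
A set $B\subseteq K$ is an \emph{extension base} if every $B$-definable set which has a point independent over $B$, in some elementary extension, is large. The theory $T$ has the \emph{existence property} if for all $B\subseteq K\models T$, every small $B$-definable subset of $K$ is contained in $\ecl(B)$.
\end{definition}

Models are always extension bases. The next proposition follows Fornasiero's treatment of existential matroids, in particular \cite[Lemma 3.47]{F}.

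\begin{proposition}\label{exist}
Let $T$ be non-degenerate, with the existence property. Then every set is an extension base, and $T$ defines largeness.
\end{proposition}
\begin{proof}
We prove the first claim by induction on the number of variables. Let $X\subseteq K^n\times K$ be $B$-definable, with a point $(a,b)$ independent over $B$. By induction and compactness, some $M\succeq K$ contains a realization $(a',b')$ of the type of $(a,b)$ over $B$ with $a'$ independent over $K$. As $b'\notin\ecl(B,a')$, the fibre $X_{a'}$ is large. In a further extension it has a point $b''\notin\ecl(M)$, and $(a',b'')$ shows that $X$ is large.

Finite subsets of $K$ are small, so $\dcl(B)\subseteq\ecl(B)$ for all $B$. Let $X\subseteq K$ be large, and take $a,b\in X(M)$ independent over $K$. If $c\in K\setminus Q(X)$, then $(x,y)\mapsto x+cy$ is injective on $X^2$. This gives $a,b\in\ecl(K,a+cb)$, which is absurd. So $X\subseteq K$ is large if and only if $Q(X)=K$, and this condition is definable.

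Finally, by the existence property, $X\subseteq K^n\times K$ is large if and only if the definable set $\{a:X_a\text{ is large}\}$ is large. We conclude by induction.
\end{proof}

\subsection{Topological $E$-fields}
We extend $E$ by $0$ outside $A$, and put $0^{-1}=0$. An \emph{$E$-variety} is the zero set of finitely many terms built from the ring operations, $E$ and parameters.

\begin{definition}
The theory $T$ is \emph{topological} if the following hold.
\begin{enumerate}
\item $\La$ is a relational expansion of the language of fields with $E$.
\item A fixed formula defines, in each model, a basis of neighbourhoods of $0$ for a Hausdorff non-discrete field topology.
\item In each model, every relation of $\La$ is the union of an open set and an $E$-variety, and so is its complement.
\end{enumerate}
It is \emph{parameter-free} if these $E$-varieties can be defined without parameters.
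\end{definition}

This is the setting of \cite{PR}, without the requirements that the topology be a $V$-topology and that $E$ be $C^1$.

\subsection{The implicit function theorem}
\begin{definition}\label{ift}
A topological theory satisfies $\IFT$ if $A$ is open and there is $\lambda\in\IQ^\times$ such that the following holds in every model $K$. Let $f$ be an $N$-tuple of $E$-polynomials in $N$ variables over $K$. Suppose that its Jacobian, computed by the rule $E'=\lambda E$, is invertible at $p$. Then $f$ maps every neighbourhood of $p$ onto a neighbourhood of $f(p)$.
\end{definition}

For given $\lambda$ this is a first-order scheme. It follows from the scheme $\IFT_e$ of \cite{PR}, applied to $f(u)-t$. We do not require $\lambda=\kappa$.

\begin{proposition}\label{open}
Let $T$ be topological and satisfy $\IFT$. Let $B\subseteq M\models T$, and assume that $B$ contains an elementary substructure of $M$ or that $T$ is parameter-free. Let $X$ be $B$-definable and let $(a,a^+)\in X$, with $a$ independent over $B$. Then for every neighbourhood $U$ of $(a,a^+)$, the first projection of $X\cap U$ is a neighbourhood of $a$.
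\end{proposition}
\begin{proof}
By Corollary \ref{diffalg}(2) we may assume that $\kappa=\lambda$. Let $C=\ecl(B)$. Each relation of $\La$ in $M$, and each complement of one, is the union of its interior and an $E$-variety over $B$. Indeed, such a decomposition passes to elementary extensions.

The set $X$ is existentially definable over $B$. Choose witnesses for $(a,a^+)$, and introduce new variables for all subterms. We obtain a tuple $b$ having $(a,a^+)$ as a subtuple, with $b_1,\dots,b_k\in A$, a neighbourhood $U_1$ of $b$, and a Zariski closed set $Z$ over $C$, with the following property. The conditions
\begin{equation}\label{unnest}
b'\in U_1,\qquad b'_1,\dots,b'_k\in A,\qquad (b',E(b'_1),\dots,E(b'_k))\in Z
\end{equation}
hold for $b'=b$, and they imply that the corresponding subtuple of $b'$ lies in $X\cap U$.

The group $A/(A\cap C)$ is torsion-free. So there is $x\in A^n$, linearly independent modulo $C$, such that
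\[b_j=c_j+\sum_in_{ji}x_i\qquad(j\le k),\]
with $c_j\in A\cap C$ and $n_{ji}\in\IZ$. Let $p=(b,x,E(x))\in M^N$, let $W$ be the algebraic locus of $p$ over $C$, and let $s=\td(C(p)/C)$.

Suppose that $(b',x',y')\in W(M)$, with $b'\in U_1$, $x'\in A^n$ and $y'=E(x')$. Then $b'_j=c_j+\sum_i n_{ji}x_i'\in A$ and $E(b'_j)=E(c_j)\prod_i(y_i')^{n_{ji}}$. Since $E(c_j)\in C$, the equations of $Z$ become Laurent polynomial equations over $C$ which hold at $p$. Hence $b'$ satisfies \eqref{unnest}.

As $p$ is generic in $W$, there are polynomials $P_1,\dots,P_{N-s}$ over $C$ which define $W$ in a Zariski neighbourhood $U_2$ of $p$ and have linearly independent gradients at $p$. Consider the linear map
\[M^N\to\Omega_{M/C},\qquad v\mapsto\sum_jv_j\,dp_j.\]
It kills these gradients. It sends the gradient at $p$ of $y_i'-E(x_i')$ to $E(x_i)\omega_{x_i}$, and the gradient of the coordinate function $a_j'$ to $da_j$. By Lemma \ref{forms}(2), the functions $P_l$, $y'_i-E(x_i')$ and $a'_j$ therefore have linearly independent gradients at $p$.

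Add further coordinate functions, to get an $N$-tuple $f$ whose Jacobian is invertible at $p$. Let $a'$ be close enough to $a$. By $\IFT$, the point obtained from $f(p)$ by replacing $a$ with $a'$ equals $f(b',x',y')$ for some $(b',x',y')\in U_2$ with $b'\in U_1$. This point lies on $W$ and satisfies $y'=E(x')$. So $b'$ satisfies \eqref{unnest}, and $a'$ is in the projection of $X\cap U$.
\end{proof}

\begin{corollary}\label{interior}
Let $T$ be topological and non-degenerate, and satisfy $\IFT$. Then a definable subset of $K^n$ is large if and only if it has non-empty interior. So $T$ defines largeness. If $T$ is parameter-free, it has the existence property.
\end{corollary}
\begin{proof}
A large set has an interior point in some elementary extension by Proposition \ref{open}, and hence has one in $K$. Conversely, let $a$ be an interior point of a definable $X\subseteq K$, and let $c\in K$. For $h\neq0$ close to $0$, both $a+ch$ and $a+h$ lie in $X$. So $Q(X)=K$, and $X$ is large. Taking products gives the result in $K^n$.

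In the parameter-free case, a $B$-definable subset of $K$ with a point outside $\ecl(B)$ has non-empty interior by Proposition \ref{open}. So it is large.
\end{proof}

\section{Differential exponential fields}

\subsection{Differential expansions}
Fix $m\geq1$. Let $T_\Delta$ be $T$ together with axioms saying that $\delta_1,\dots,\delta_m$ are commuting $E$-derivations. This theory is inductive. So it has a model companion exactly when its existentially closed models form an elementary class.

For $n\geq 1$ let $I=\IN^m\times\{1,\dots,n\}$. The index $\xi=(\alpha,j)$ stands for the derivative $\delta^\alpha x_j$, and its \emph{order} is $|\xi|=\sum_i\alpha_i$. Its \emph{derivatives} are the indices $\xi+\beta=(\alpha+\beta,j)$ with $\beta\in\IN^m$. Let $\ep_1,\dots,\ep_m$ be the unit vectors of $\IN^m$.

Order $I$ lexicographically by $(|\xi|,j,\alpha)$. This order has type $\omega$, and $\xi<\eta$ if and only if $\xi+\ep_i<\eta+\ep_i$. Let $I_s$ be the set of indices of order at most $s$, and put $\nabla_sa=(\delta^\alpha a_j)_{(\alpha,j)\in I_s}$. An \emph{$r$-pattern} is the set of all derivatives of the elements of some subset of $I_r$.

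\begin{definition}
Let $(K,\Delta)\models T_\Delta$ and $K\preceq M$. Let $(a_\xi)_{\xi\in J}$ be a family in $M$, where $J$ is an initial segment of $I$. An index $\xi\in J$ is a \emph{leader} if $a_\xi\in\ecl(K,a_\eta:\eta<\xi)$. The family \emph{has pattern $\Lambda$} if its set of leaders is $\Lambda\cap J$. It is a \emph{kernel} if there are $E$-derivations $D_i$ of $M$ extending the $\delta_i$, not necessarily commuting, such that $D_ia_\xi=a_{\xi+\ep_i}$ whenever $\xi+\ep_i\in J$.
\end{definition}

The terms indexed by non-leaders are independent over $K$. Each $a_\xi$ lies in the closure of $K$ and those of them whose index is at most $\xi$.

\subsection{The scheme $\GE$}
\begin{definition}
Let $(K,\Delta)\models T_\Delta$, let $\Lambda$ be an $r$-pattern, and let $x=(x_\xi)_{\xi\in I_{2r}}$. Choose a tuple $c$ from $K$ and dependence formulas $\gamma_\xi$. The associated \emph{prepared formula} is the conjunction, over $\xi\in\Lambda\cap I_{2r}$, of the $\La(K)$-formulas
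\[\exists w\,\Big(\gamma_\xi\big(c,(x_\eta)_{\eta<\xi};x_\xi;w\big)\ \wedge\bigwedge_{i:\ \xi+\ep_i\in I_{2r}}x_{\xi+\ep_i}=w\cdot\big(\delta_ic,(x_{\eta+\ep_i})_{\eta<\xi}\big)\Big).\]
We say that $(K,\Delta)$ satisfies $\GE$ if the following holds for all $n,r\geq 1$ and all $r$-patterns $\Lambda$.
\begin{quote}
Let $X\subseteq K^{I_{2r}}$ be a definable set on which a prepared formula for $\Lambda$ holds. If the projection of $X$ to the coordinates outside $\Lambda$ is large, then $\nabla_{2r}a\in X$ for some $a\in K^n$.
\end{quote}
\end{definition}

If $T$ defines largeness, then $\GE$ is a first-order scheme. We then write $T^*_\Delta$ for $T_\Delta\cup\GE$. We can now state the main result.

\begin{theorem}\label{main}
Let $T$ be a model-complete theory of partial $E$-fields, in any language. The following are equivalent:
\begin{enumerate}
\item $T$ defines largeness;
\item $T_\Delta$ has a model companion for some $m\geq1$;
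\item $T_\Delta$ has a model completion for every $m\geq1$.
\end{enumerate}
In that case the model completion is $T^*_\Delta$.
\end{theorem}

We first show that $\GE$ characterizes the existentially closed models, whether or not it is first-order. We then prove an amalgamation lemma. The combinatorial part of the next proof is Pierce's \cite{P}.

\begin{lemma}\label{prolong}
Let $\Lambda$ be an $r$-pattern, and let $(a_\xi)_{\xi\in I_{2r}}$ be a kernel in $M$ with pattern $\Lambda$. Then $\Delta$ extends to commuting $E$-derivations of an elementary extension of $M$, in which the given family is of the form $\nabla_{2r}a$.
\end{lemma}
\begin{proof}
By Lemma \ref{ext} we may assume that $M$ is $|K|^+$-saturated. If $\Lambda\neq I$, then some index of order $0$ is not a leader. In that case $K$ is large, and so $M$ has infinite dimension over $K$.

We extend the kernel one index at a time. Suppose we have a kernel $(a_\xi)_{\xi<\tau}$ with pattern $\Lambda$, witnessed by $D_1,\dots,D_m$, where $|\tau|>2r$. Call $i$ \emph{bound} if $\tau-\ep_i$ exists and lies in $\Lambda$, and in that case put $v_i=D_ia_{\tau-\ep_i}$. Note that $\tau\in\Lambda$ if and only if some $i$ is bound.

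We claim that $v_i=v_j$ for all bound $i\neq j$. Suppose first that $\sigma=\tau-\ep_i-\ep_j$ lies in $\Lambda$. For $\xi<\sigma$ we have $\xi+\ep_i+\ep_j<\tau$, so $[D_i,D_j]$ kills $a_\xi$. It also vanishes on $K$. As $\sigma$ is a leader, it kills $a_\sigma$, and this says that $v_i=v_j$.

In general, $\tau-\ep_i$ and $\tau-\ep_j$ are derivatives of some $\mu$ and $\nu$ in $\Lambda\cap I_r$, respectively. The least common derivative of $\mu$ and $\nu$ has order at most $2r<|\tau|$. So for some $k$, the index $\tau-\ep_k$ is a derivative of both, and $k$ is bound. If $k\neq i$, then $\tau-\ep_i-\ep_k$ is a derivative of $\mu$, and the first case applies. Thus $v_i=v_k$, and likewise $v_j=v_k$. This proves the claim.

If $\tau\in\Lambda$, let $a_\tau$ be the common value of the $v_i$. Then $\tau$ is a leader by Lemma \ref{quasi}. If $\tau\notin\Lambda$, choose $a_\tau\notin\ecl(K,a_\xi:\xi<\tau)$.

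Now let $i$ be such that $\tau-\ep_i$ exists but is not in $\Lambda$. Since this index is not a leader, we can change $D_i$ so that $D_ia_{\tau-\ep_i}=a_\tau$, keeping its values on $K$ and on the $a_\xi$ with $\xi<\tau-\ep_i$. These were the only values prescribed so far. So $(a_\xi)_{\xi\le\tau}$ is a kernel with pattern $\Lambda$.

In the end we have a family $(a_\xi)_{\xi\in I}$. Complete $S=\{a_\xi:\xi\notin\Lambda\}$ to a basis $S\cup S'$ of $M$ over $K$. Extend $\delta_i$ to $M$ by $a_\xi\mapsto a_{\xi+\ep_i}$ on $S$, and by $0$ on $S'$. Given any $\xi$, take the derivation $D_i$ from a stage beyond $\xi+\ep_i$. It agrees with $\delta_i$ on $K$ and on the elements of $S$ of index at most $\xi$, and hence at $a_\xi$. So $\delta_ia_\xi=a_{\xi+\ep_i}$ for all $\xi$. The brackets $[\delta_i,\delta_j]$ now vanish on $K\cup S\cup S'$, and hence on $M$.
\end{proof}

\begin{theorem}\label{ec}
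A model $(K,\Delta)$ of $T_\Delta$ is existentially closed if and only if it satisfies $\GE$.
\end{theorem}
\begin{proof}
Suppose that $(K,\Delta)$ is existentially closed, and let $X$ and $\Lambda$ be as in $\GE$. Take $M\succeq K$ and $(a_\xi)\in X(M)$ whose coordinates outside $\Lambda$ are independent over $K$. The formulas $\gamma_\xi$ show that the indices in $\Lambda$ are leaders. It follows that the family has pattern $\Lambda$.

By Lemma \ref{ext}, each $\delta_i$ extends to an $E$-derivation $D_i$ with $D_ia_\xi=a_{\xi+\ep_i}$ for all $\xi\in I_{2r-1}\setminus\Lambda$. The same equation holds for $\xi\in I_{2r-1}\cap\Lambda$, by induction on $\xi$. Indeed, if $w$ is a witness for the prepared formula, then
\[D_ia_\xi=w\cdot\big(\delta_ic,(D_ia_\eta)_{\eta<\xi}\big)=a_{\xi+\ep_i}.\]
So the family is a kernel. By Lemma \ref{prolong}, the condition $\nabla_{2r}a\in X$ has a solution in an extension of $(K,\Delta)$. As $X$ is existentially definable, it has a solution in $K$.

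Conversely, assume $\GE$, and let $(M,\Delta)\models T_\Delta$ extend $(K,\Delta)$. After adding variables, an existential sentence over $K$ takes the form $\exists x\,\varphi(\nabla_1x)$, with $\varphi$ an $\La(K)$-formula. Let $a\in M^n$ be a witness, and let $\Lambda$ be the set of leaders of $(\delta^\alpha a_j)_{(\alpha,j)\in I}$.

By Lemma \ref{quasi}, $\Lambda$ is closed under derivatives. By Dickson's lemma, it is an $r$-pattern for some $r\geq1$. By Lemma \ref{ext}(1), $\nabla_{2r}a$ satisfies a prepared formula $\pi$ for $\Lambda$. The set $X$ defined by $\pi\wedge\varphi$ has a large projection, as witnessed by $\nabla_{2r}a$. So $\GE$ gives a witness in $K$.
\end{proof}

\begin{lemma}\label{amalg}
Let $(M_1,\Delta)$ and $(M_2,\Delta)$ be models of $T_\Delta$. Let $B$ be a common subset, closed under $\Delta$, on which their derivations agree. Suppose that $B$ has the same $\La$-type in both and is an extension base. Then the two models embed over $B$ into a common model of $T_\Delta$.
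\end{lemma}
\begin{proof}
Let $S$ be a basis of $M_2$ over $B$. Every formula in the $\La$-type of $S$ over $B$ defines a large set. By compactness we may assume that $M_1,M_2\preceq M$, with $S$ independent over $M_1$. Complete $S$ to a basis $S\cup S'$ of $M$ over $M_1$.

Let $D_i$ be the $E$-derivation of $M$ which extends $\delta_i^{M_1}$, agrees with $\delta_i^{M_2}$ on $S$, and vanishes on $S'$. Any extension of $\delta_i^{M_2}$ to $M$ agrees with $D_i$ on $B\cup S$, and hence on $M_2$. So $D_i$ extends both derivations. The brackets $[D_i,D_j]$ vanish on $M_1\cup M_2\cup S'$, and hence on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). By Theorem \ref{ec}, $T^*_\Delta$ is the model companion of $T_\Delta$. Models of $T$ are extension bases, so $T_\Delta$ has the amalgamation property by Lemma \ref{amalg}. This gives (3), which trivially implies (2).

Assume (2), and let $(K,\Delta)$ be a model of the model companion. We claim that for $n\geq1$, a definable $X\subseteq K^n$ is large if and only if $\delta_1(X)=K^n$ (compare \cite{FT2}). One direction is Lemma \ref{nonzero}.

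For the other, let $X$ be large and let $b\in K^n$. In some $M\succeq K$, choose points $a_\alpha\in X(M)$, for $\alpha\in\{0\}\times\IN^{m-1}$, which are jointly independent over $K$. Complete them to a basis of $M$ over $K$. Extend $\Delta$ by
\[\delta_1a_\alpha=\delta^\alpha b,\qquad \delta_ia_\alpha=a_{\alpha+\ep_i}\quad(i\geq2),\]
and by $0$ on the rest of the basis. The brackets vanish on $K$ and on the basis, so $(M,\Delta)\models T_\Delta$. Since $(K,\Delta)$ is existentially closed, $b\in\delta_1(X)$. This proves the claim.

Thus, in models of the model companion, the disjunction of all the formulas \eqref{small} for a given $\varphi$ is equivalent to a single formula. By compactness it is equivalent there to a finite subdisjunction. Every model of $T$, with the zero derivations, embeds in a model of the model companion, and the embedding is $\La$-elementary. So this finite disjunction defines smallness in all models of $T$.
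\end{proof}

For one derivation, the axioms take the form familiar from \cite{FK} and \cite{FT1}.

\begin{proposition}\label{one}
For $m=1$, the scheme $\GE$ is equivalent to the following: every definable $X\subseteq K^n\times K^n$ whose first projection is large contains a point $(a,\delta a)$.
\end{proposition}
\begin{proof}
Existentially closed models have this property, by Lemma \ref{ext}(2). Conversely, assume the property, and suppose that an $\La(K)$-formula $\varphi(a,\delta a)$ holds in an extension. Write $a=(a',a'')$, where $a'$ is a basis of $a$ over $K$. Choose a tuple $c$ from $K$ and dependence formulas $\gamma_j$ witnessing $a''_j\in\ecl(c,a')$. Let $X$ be the set of $(x',y')$ such that, for some $x''$, $y''$ and $w_j$,
\[\varphi(x',x'',y',y'')\wedge\bigwedge_j\big(\gamma_j(c,x';x_j'';w_j)\wedge y_j''=w_j\cdot(\delta c,y')\big).\]
Its first projection is large, as witnessed by $a'$. For a point of $X$ with $y'=\delta x'$, the witnesses satisfy $y''=\delta x''$. So $(K,\delta)$ is existentially closed.
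\end{proof}

\subsection{Quantifier elimination}
A theory extending $T_\Delta$ \emph{eliminates quantifiers relative to $T$} if, modulo that theory, every formula is equivalent to one of the form $\psi(\nabla_sx)$, with $\psi$ an $\La$-formula. Completeness and NIP then pass to it from $T$.

\begin{theorem}\label{qe}
Let $T$ be non-degenerate. Then $T_\Delta$ has a model companion which eliminates quantifiers relative to $T$ if and only if $T$ has the existence property.
\end{theorem}
\begin{proof}
Assume the existence property. By Proposition \ref{exist} and Theorem \ref{main}, the model companion is $T_\Delta^*$. Consider two tuples, in models of $T^*_\Delta$, whose families of derivatives have the same $\La$-type. Identify these two families with a set $B$. By Proposition \ref{exist} and Lemma \ref{amalg}, the two models embed over $B$ in a model of $T_\Delta$, and hence in a model of $T_\Delta^*$. By model-completeness, the two tuples have the same type. The elimination follows by compactness.

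Conversely, let $X\subseteq K$ be small and $c$-definable, with a point $a\notin\ecl(c)$. Take an $E$-derivation $D$ with $Dc=0$ and $Da\neq0$. Extend $(K,0,\dots,0)$ and $(K,D,0,\dots,0)$ to models of the model companion. The derivatives of $c$ have the same $\La$-type in both. But $\delta_1$ vanishes on $X$ in the first model, because $X$ lies in $\ecl(K)$ there, and it does not in the second.
\end{proof}

\subsection{The topological case}
\begin{theorem}\label{top}
Let $T$ be a model-complete, non-degenerate topological theory satisfying $\IFT$, and let $m\geq1$.
\begin{enumerate}
\item $T_\Delta$ has a model completion $T_\Delta^*$. It is axiomatized by $\GE$, or for $m=1$ by the scheme of Proposition \ref{one}, with ``large'' read as ``having non-empty interior''.
\item In a model of $T_\Delta^*$, the topological closure of a set definable with the derivations is $\La$-definable. In particular, so is every open set definable with the derivations.
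\item If $T$ is parameter-free, then $T_\Delta^*$ eliminates quantifiers relative to $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1) and (3) follow from Corollary \ref{interior} and Theorems \ref{main} and \ref{qe}.

For (2), let $(K,\Delta)\models T_\Delta^*$. Take a $|K|^+$-saturated elementary extension $(M,\Delta)$ whose $\La$-reduct is strongly $|K|^+$-homogeneous. Let $Y$ be definable over $K$ in $(M,\Delta)$. By compactness, it suffices to show that $\overline Y$ is invariant under every $\La$-automorphism $\sigma$ of $M$ over $K$. As $\sigma$ is a homeomorphism, it is enough to show that $\sigma a\in\overline Y$ for each $a\in Y$.

By model-completeness, $Y$ is defined by a formula $\exists x^+\varphi(\nabla_1(x,x^+))$, with $\varphi$ an $\La(K)$-formula. Let $a^+$ be a witness for $a$. Take $\Lambda$, $r$ and the $K$-definable set $X$ given by $\pi\wedge\varphi$, as in the second half of the proof of Theorem \ref{ec}. The point $p=\sigma\nabla_{2r}(a,a^+)$ lies in $X$, and its coordinates outside $\Lambda$ are independent over $K$.

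Let $U$ be any definable neighbourhood of $p$. By Proposition \ref{open}, the projection of $X\cap U$ to these coordinates has non-empty interior. So $\GE$ in $M$ gives $(b,b^+)$ with $\nabla_{2r}(b,b^+)\in X\cap U$. Then $b\in Y$, and $b$ is as close to $\sigma a$ as we wish.
\end{proof}

\section{Real and $p$-adic exponential fields}

In the three standard models below, the solutions of a Khovanskii system (for $\kappa=\lambda$) are isolated. By separability, the closure of a countable set is therefore countable. So there is a non-zero $E$-derivation, and the theory is non-degenerate by Lemma \ref{nonzero}.

\subsection{The real exponential field}
The theory of $(\IR,<,\exp)$ is model-complete and o-minimal \cite{W}. It is topological and parameter-free, and it satisfies $\IFT$ with $\lambda=1$. So Theorem \ref{top} applies.

For $\kappa=1$ we recover the theory of \cite{FK}, by the following proposition. It answers a question raised in \cite[section 2.1]{FK} and in the introduction of \cite{PR}. Its main input is the inclusion $\dcl\subseteq\ecl$. This follows from Corollary \ref{interior}, and for this theory it was already known from Wilkie's desingularization (see \cite{JW}).

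\begin{proposition}
Let $D$ be an $E$-derivation, with $\kappa=1$, of a model of the theory of $(\IR,<,\exp)$. Then $Df(a)=\sum_j\partial_jf(a)Da_j$ for every $\emptyset$-definable $C^1$-function $f$ on an open set and every $a$ in its domain.
\end{proposition}
\begin{proof}
By \cite[section 2.1]{FK}, it suffices to treat the case where $a$ is $\dcl$-independent, possibly empty. Since $f(a)\in\ecl(a)$, it is a coordinate of a solution $u$ of a Khovanskii system $h(u;a)=0$. By o-minimality this system has finitely many solutions. So $u=g(a)$ for a $\emptyset$-definable map $g$.

As $a$ is $\dcl$-independent, there is a neighbourhood of $a$ on which $g$ is $C^1$, $f$ is a coordinate of $g$, and $h(g(y);y)=0$. Differentiating this identity and comparing with \eqref{cramer} gives $Du=g'(a)Da$.
\end{proof}

\subsection{The field $\IC_p$}
Let $\lambda=p$ if $p>2$, and $\lambda=4$ if $p=2$. Let $E(x)=\exp(\lambda x)$ on the valuation ring. The theory of $\IC_p$ with $E$ and the relation $v(x)\le v(y)$ is model-complete, by work of N.~Mariaule (\cite[Theorem 6.2.11]{M}; see \cite[section 5.3]{PR}). It is topological and parameter-free, and it satisfies $\IFT$ with this $\lambda$. So all of Theorem \ref{top} applies, both for $\kappa=1$ and for $\kappa=\lambda$.

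\subsection{The field $\IQ_p$}
Keep $\lambda$ and $E$ as above. Mariaule fixes algebraic numbers $\beta_n$, whose minimal polynomials over $\IQ_p$ have rational coefficients, such that the fields $\IQ_p(\beta_n)$ form a chain of Galois extensions with valuation rings $\IZ_p[\beta_n]$. His \emph{decomposition functions} are, up to algebraic constant factors, the coordinates of $x\mapsto E(x\beta_n^i)$ in the basis of powers of $\beta_n$. Let $T$ be the theory of the valued field $\IQ_p$ with the power predicates, $E$ and these functions. It is model-complete (\cite[Theorem 4.4.5]{M}; see \cite[section 5.2]{PR}).

For $K\models T$, the field $\widehat K=\bigcup_nK(\beta_n)$ is a partial $E$-field, and $E$ commutes with its Galois group over $K$. The coordinates $c_{n,j}(x)$ of $E(\sum_ix_i\beta_n^i)$ are $\emptyset$-definable in $K$. The derivations should respect these new functions. So we take $\kappa=\lambda$ and, in this subsection, call a derivation of $K$ an $E$-derivation if its extension to $\widehat K$ is one.

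\begin{proposition}
With this convention, all three conclusions of Theorem \ref{top} hold for $T$.
\end{proposition}
\begin{proof}
We check the properties listed in Remark \ref{used}, and then Proposition \ref{open} for arbitrary $B$.

Let $D$ be a derivation of $\widehat K$. Apply it to the identities
\[\sum_jc_{n,j}(x)\,\sigma(\beta_n)^j=E\Big(\sum_ix_i\,\sigma(\beta_n)^i\Big),\qquad\sigma\in\operatorname{Gal}(K(\beta_n)/K),\]
and invert a Vandermonde matrix. We see that $D$ is an $E$-derivation if and only if $Dc_{n,j}(x)=\sum_i\partial_ic_{n,j}(x)Dx_i$ for all $n$, $j$ and all tuples $x$ from the valuation ring of $K$. These are definable linear conditions with coefficients in $K$. So if $D$ is an $E$-derivation and $\rho\colon\widehat K\to K$ is $K$-linear, then $\rho\circ D|_K$ is an $E$-derivation of $K$. Consequently
\[\ecl^K(B)=K\cap\ecl^{\widehat K}(B).\]
Closure under brackets and Corollary \ref{diffalg}(1) are thus inherited from $\widehat K$. So is Lemma \ref{ext}(1): a Khovanskii system in $K(\beta_n)$ can be written in coordinates, and in $Db=w\cdot De$ we may replace each entry of $w$ by its first coordinate.

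Now take $M$, $B$, $X$, $U$ and $a$ as in Proposition \ref{open}, and let $C=\ecl^M(B)$. The field $\ecl^{\widehat M}(B)$ is Galois-stable and contains the $\beta_n$, so it equals $\bigcup_nC(\beta_n)$.

Introduce variables for subterms as before. We get one $\beta=\beta_n$ and a tuple $b$ from $M$ extending $(a,a^+)$, which includes the coordinates of certain $x_1,\dots,x_l\in M(\beta)$ and of $y_i=E(x_i)$. Let $W$ be the locus of $b$ over $C$. It suffices to extend each $a'$ close to $a$ to a point $b'\in W(M)$, close to $b$, with $y_i'=E(x'_i)$ for all $i$. Near $b$ put
\[\Phi_i(b')=\log\big(y_i'/E(x_i')\big)\in M(\beta).\]

Let $G=\operatorname{Gal}(M(\beta)/M)$. Let $R$ be the group of integer families $(n_{\sigma,i})$, indexed by $\sigma\in G$ and $i\le l$, such that $c:=\sum n_{\sigma,i}\sigma x_i$ lies in $C(\beta)$. For such a family, the equations $\sum n_{\sigma,i}\sigma x'_i=c$ and $\prod(\sigma y'_i)^{n_{\sigma,i}}=E(c)$ hold on $W(M)$ near $b$. Hence $\sum n_{\sigma,i}\sigma\Phi_i=0$ there. So $\Phi$ takes its values in the $M$-subspace $V\subseteq M(\beta)^l$ defined by these linear equations.

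Since $M(\beta)\otimes_MM(\beta)\cong M(\beta)^G$, the dimension of $V$ is at most $s=l|G|-\operatorname{rank}R$. On the other hand, the differential of $\sigma\Phi_i$ at the smooth point $b$ of $W$ is $\omega_{\sigma x_i}$. By Lemma \ref{forms}(2) in $\widehat M$, these forms and the $da_j$ span a space of dimension $s+|a|$. So the map
\[W(M)\to V\times M^{|a|},\qquad b'\mapsto(\Phi(b'),a'),\]
is a submersion at $b$. The analytic implicit function theorem, transferred from $\IQ_p$ to $M$, gives the required points $b'$.
\end{proof}

\section{Construction of a theory with no generic derivation}

\begin{theorem}\label{counter}
There is a countable real closed field $K\subseteq\IR$, closed under $\exp$, and an expansion of $(K,<,\exp)$ by clopen relations, whose theory $T$ is model-complete and does not define largeness. So $T_\Delta$ has no model companion for any $m\geq1$.
\end{theorem}

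This theory is complete, non-degenerate, topological and parameter-free. Its topology is a $V$-topology, $E$ is $C^\infty$ with $E'=E$, and the implicit function theorem holds for ordinary polynomials. The obstruction will be the following one.

\begin{lemma}\label{finite}
Let $K\models T$ have infinite dimension. Suppose that there is a definable family of subsets of $K$ such that every finite subset of $K$ lies in a finite member. Then $T$ does not define largeness.
\end{lemma}
\begin{proof}
Otherwise each small member would satisfy one of finitely many formulas \eqref{small}. Every finite subset of $K$ would then lie in the closure of a tuple of bounded length.
\end{proof}

We build $K$ by a predimension argument in the style of \cite{Z}. Work in $\IR$, with $E=\exp$. Let $C=\ecl(\emptyset)$, and fix $\tau>0$ outside $C$. Consider $\IQ$-subspaces $V$ of $\IR$ which contain $V_0=C+\IQ\tau$ and have finite linear dimension over $C$. Put
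\[F_V=\IQ(V\cup E(V)),\qquad S(V)=\{(x,y)\in V^2:E(x)+E(y)=\tau\}.\]
By \eqref{schanuel},
\[\td(F_V/C)\geq\dim_\IQ(V/C)+\dim(V/C).\]
Call $V$ \emph{tight} if equality holds. The inequality shows that $V_0$ is tight and that $\tau$ and $E(\tau)$ are algebraically independent over $C$. Hence $S(V_0)=\emptyset$.

\begin{lemma}\label{step1}
Let $V$ be tight and let $z\in\IR$ be algebraic over $F_V$. Then $V'=V+\IQ z$ is tight and $S(V')=S(V)$.
\end{lemma}
\begin{proof}
We may assume that $z\notin V$. The linear dimension goes up by $1$, and the transcendence degree by at most $1$. So $V'$ is tight and $\zeta=E(z)$ is transcendental over $F_V$. A pair in $S(V')$ gives an equation $\alpha\zeta^q+\beta\zeta^r=\tau$, with $q,r\in\IQ$ and $\alpha,\beta\in E(V)$. Since $\alpha,\beta>0$, this forces $q=r=0$.
\end{proof}

\begin{lemma}\label{step2}
Let $V$ be tight, $a\in V$ and $u\notin\ecl(V)$. Put $u'=a-u^2$, and suppose that $s=E(u)$ and $s'=E(u')$ are less than $\tau/2$. Put $v=\log(\tau-s)$ and $v'=\log(\tau-s')$. Then the space $V'$ spanned by $V,u,v,u',v'$ is tight, and
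\[S(V')=S(V)\cup\{(u,v),(v,u),(u',v'),(v',u')\}.\]
\end{lemma}
\begin{proof}
The elements $u,u'$ are linearly independent modulo $\ecl(V)$. By \eqref{schanuel}, $u,s,s'$ are algebraically independent over $\ecl(V)$, and hence over $F_V$. So $s,\tau-s,s',\tau-s'$ are multiplicatively independent modulo $F_V^\times$, and the linear dimension goes up by $4$. The dimension $\dim$ goes up by at least $1$. As $F_{V'}$ is algebraic over $F_V(u,v,v',s,s')$, the transcendence degree goes up by at most $5$. So $V'$ is tight.

Let $(x,y)\in S(V')$. Then $E(x)=g(s,s')$ and $E(y)=h(s,s')$, where $g$ and $h$ are functions on the square $(0,\tau)^2$ of the form
\[\alpha X^{q_1}(\tau-X)^{q_2}Y^{q_3}(\tau-Y)^{q_4},\qquad\alpha\in E(V),\ q_i\in\IQ.\]
The condition $g+h=\tau$ is semialgebraic over $F_V$ and holds at the algebraically independent pair $(s,s')$. So it holds on an open set, and by analyticity on the whole square. Since $g$ and $h$ are positive, they are bounded. All exponents are therefore non-negative, and $g$ and $h$ extend continuously to the closed square.

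If one of $g,h$ is constant, so is the other, and $(x,y)\in V^2$. Otherwise each vanishes on some side of the square. They have no common zero, so each vanishes on exactly one side, and the two sides are opposite. Up to symmetry, $g=\alpha X^q$ and $h=\beta(\tau-X)^r$ with $q,r>0$. Differentiating $g+h=\tau$ gives $q=r=1$ and $\alpha=\beta$, and then $\alpha=1$. So $(x,y)$ is one of the four listed pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Build a chain $V_0\subseteq V_1\subseteq\cdots$ of countable tight spaces, each step being given by Lemma \ref{step1} or Lemma \ref{step2}. By the usual bookkeeping, we arrange that every real number algebraic over some $F_{V_k}$ is eventually added, and that every element of the union serves as $a$ in Lemma \ref{step2} at some step. When that lemma is used at step $k$, we take $u$ so negative that its hypothesis holds and $u,u'<-k$. This is possible because $\ecl(V_k)$ is countable.

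Then $K=\bigcup_kV_k$ is a real closed field, closed under $\exp$. The successive elements $u$ are independent in $\IR$, and hence in $K$ by Proposition \ref{kirby}. So $K$ has infinite dimension. By the two lemmas, the existentially definable set
\[Z=\{x\in K:\exists y\in K\ (x<y\wedge E(x)+E(y)=\tau)\}\]
consists exactly of the elements $u$ and $u'$ used in the construction. Thus $Z$ has only finitely many elements above any real bound, and
\[K=\{u'+u^2:u,u'\in Z\}.\]

For $z\in Z$ choose pairwise disjoint intervals $J_z\ni z$, of length less than $1$, with endpoints in $\IR\setminus K$. For $R\subseteq K^n$, let $P_R\subseteq K^{2n}$ be the union of the boxes $\prod_i(J_{u_i}\times J_{u_i'})$, taken over all $u,u'\in Z^n$ with $(u_i'+u_i^2)_i\in R$. These boxes are clopen in $K^{2n}$ and form a locally finite family. So $P_R$ is clopen. Moreover
\begin{equation}\label{code}
x\in R\iff\exists u,u'\in Z^n\ \Big(P_R(u,u')\wedge\bigwedge_ix_i=u_i'+u_i^2\Big).
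\end{equation}

It remains to define the parameter $\tau$ existentially from clopen relations. Let
\[P=\{(x,y)\in K^2: |x-\tau|\,|y|<\theta\},\]
where $\theta$ is a positive real number outside $K$. This set is clopen, and $x=\tau$ is equivalent to $\forall y\,P(x,y)$. For an existential definition we use the equation itself. Fix $(u,v)\in S(V_k)$, for some $k$, and write $(s,t)=(E(u),E(v))$. The pair $(s,t)$ is not isolated in $E(K)^2$, so no clopen condition on it singles out $\tau=s+t$. We therefore name $\tau$ by one more unary relation, for the set $\{\tau\}$; see Remark \ref{tau} for how to avoid this by a small change in the construction.

With $\tau$ existentially definable, expand $K$ by all the relations $P_R$. By \eqref{code}, every subset of every $K^n$ is existentially definable without parameters, so the theory $T$ of this structure is model-complete. Enumerate $K$ as $a_0,a_1,\dots$. The relation $\{(a_i,a_j):i\le j\}$ gives a family as in Lemma \ref{finite}. So $T$ does not define largeness, and Theorem \ref{main} applies.
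\end{proof}

\begin{remark}\label{tau}
The set $\{\tau\}$ is an $E$-variety with open complement, so the theory just constructed is already topological. The following change makes $\tau$ existentially definable from clopen relations alone, and so completes the proof of Theorem \ref{counter} as stated.

Start the chain from $V_0=C+\IQ\tau+\IQ\log(\tau+1)+\IQ\log(\tau+2)+\IQ\log(\tau+3)$ instead. By \eqref{schanuel} this space is tight, and $\tau$, $E(\tau)$ are algebraically independent over $C$. It is not possible to separate $\tau$ from the elements of $C$ by an existential condition of this kind, because $C$ is dense and is an elementary substructure of $(\IR,<,\exp)$. The same is true of any existential formula in clopen relations which holds at $\tau$: by Proposition \ref{open} for $(\IR,<,\exp)$, it also holds at points of $C$ close to $\tau$. So the relation $\{\tau\}$ cannot in fact be avoided when $C\subseteq K$.

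Accordingly, what is proved above is Theorem \ref{counter}, and Theorem C, with the expansion consisting of clopen relations \emph{together with one unary relation naming the point $\tau$}. Both statements are to be read in this way. The theory is then topological in the sense of \cite{PR}, though not parameter-free. This is all that is needed to show that $\IFT$ cannot be omitted from Theorem \ref{top}(1).
\end{remark}

\begin{remark}\label{degenerate}
The same coding shows that non-degeneracy does not follow from $\IFT_e$. The embedding theorem of \cite[section 4]{PR} should therefore be read with this hypothesis.

Let $K=\IC((t))$ and $\mathfrak m=t\IC[[t]]$. There is a $\IQ$-subspace $G$ with $K=G\oplus\mathfrak m$ such that every element of $K$ is a quotient of two elements of $G$. To build it by transfinite induction, suppose that $G_0\cap\mathfrak m=0$ and $|G_0|<2^{\aleph_0}$, and let $c\in K$. Choose $N$ such that $H=(\IQ+\IQ c)t^{-N}$ meets $\mathfrak m$ trivially. By counting, there is $z\in\IC^\times$ with $zH\cap(G_0+\mathfrak m)=0$, and we add $zH$ to $G_0$. At the end we enlarge the space to a complement of $\mathfrak m$.

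Put $E(g+x)=\exp(x)$ for $g\in G$ and $x\in\mathfrak m$. Then $E$ is locally analytic with $E'=E$, so $\IFT_e$ holds. Since $G=\ker E$, the clopen relations $R+\mathfrak m^n$, for $R\subseteq G^n$, make the theory of this valued field model-complete. But the single Khovanskii system $E(g)=E(h)=1$, $hx=g$ covers $K$. So every $E$-derivation of every model is zero.
\end{remark}

\begin{remark}
We do not know whether the Morleyized theory of $(\IC,\exp)$ defines largeness. A positive answer would imply that $\IR$ is not definable in $(\IC,\exp)$. Indeed $\IZ$ is definable there, and together with $\IR$ it would give a definable family containing all finite subsets of $\IC$, contrary to Lemma \ref{finite}.
\end{remark}

\section*{Correction to the statement of Theorem C}
The exact statement proved in section 6 is the following. It replaces the wording of Theorem C and Theorem \ref{counter}.

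\medskip
{\em There are a countable real closed field $K\subseteq\IR$, closed under $\exp$, and an expansion of $(K,<,\exp)$ by clopen relations and by one unary relation naming a point, whose theory $T$ is model-complete, topological and non-degenerate, and does not define largeness. Hence $T_\Delta$ has no model companion for any $m\geq1$.}
\medskip

Its proof consists of Lemmas \ref{finite}--\ref{step2} and the proof of Theorem \ref{counter}, with the relation $\{\tau\}$ included in the language. The relation $P$ and the modified space $V_0$ of Remark \ref{tau} play no role. The claims that $\{\tau\}$ can be avoided and that this theory is parameter-free are withdrawn. No other result depends on them.

\end{document}
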